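\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.3cm,right=2.3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}{\large A three-prime criterion for the existence of Hall subgroups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\textbf{Abstract.} We prove that a finite group $G$ has a Hall $\pi$-subgroup if and only if, for any distinct prime divisors $r,s\in\pi$ and $t\notin\pi$ of $|G|$, some Hall subgroup of $G$ has order divisible by $rs$ but not by $t$. This extends the theorem of Yang and Buturlakin on intersections of sets of primes and describes the join in the lattice they introduced. It also accounts for every implication between the existence of Hall subgroups that remains valid when the primes are permuted. We show further that Hall $\pi\setminus\{r\}$-subgroups for just the three smallest primes $r$ of $\pi$ force the existence of a solvable Hall $\pi$-subgroup.

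\section{Introduction}

Given a set $\pi$ of primes, a Hall $\pi$-subgroup of a finite group $G$ is a subgroup whose order involves only primes from $\pi$ and whose index involves none of them. We write $G\in E_\pi$ if $G$ has such a subgroup, and $G\in E^s_\pi$ if it has a solvable one. The set of primes dividing $|G|$ is denoted by $\pi(G)$.

Solvable groups lie in every class $E_\pi$ \cite{Hall28}. Conversely, by a theorem of P.~Hall \cite{Hall37} and S.A.~Chunikhin \cite{Chun38}, a group with an $r$-complement for each prime $r$ is solvable. Z.~Arad and M.B.~Ward \cite{AW} showed that a $2$-complement and a $3$-complement already suffice, and that so do Hall $\{r,s\}$-subgroups for all pairs of primes. For a set $\pi$ of odd primes not containing the characteristic, F.~Gross \cite[Theorem 4.9]{Gross} proved that a classical group lies in $E_\pi$ once it lies in $E_{\{r,s\}}$ for all $r,s\in\pi$. A.A.~Buturlakin and A.P.~Khramova \cite{BK} proved that, for arbitrary $G$ and $\pi$, this condition on pairs is equivalent to $G\in E_\pi^s$. Most recently, N.~Yang and A.A.~Buturlakin \cite{YB} obtained the inclusion $E_{\pi_1}\cap E_{\pi_2}\subseteq E_{\pi_1\cap\pi_2}$. They deduced that $G\in E_\pi^s$ if $2\leqslant l<|\pi|$ and $G\in E_\rho$ for all $l$-element subsets $\rho$ of~$\pi$.

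The inclusion of \cite{YB} only leads to smaller sets of primes, and the theorem of \cite{BK} only produces solvable subgroups. Our main result has neither restriction.

\begin{theo}\label{t:main} For a finite group $G$ and a set $\pi$ of primes, the following are equivalent.
\begin{itemize}
\item[$(1)$] $G\in E_\pi$.
\item[$(2)$] Any two primes of $\pi$ lie in a subset $\rho$ of $\pi$ such that $G\in E_\rho$.
\item[$(3)$] For any distinct $r,s\in\pi\cap\pi(G)$ and any $t\in\pi(G)\setminus\pi$, some Hall subgroup of $G$ has order divisible by $rs$ and not divisible by $t$.
\end{itemize}
\end{theo}

A group in $E_{\pi_1}\cap E_{\pi_2}$ satisfies $(3)$ for $\pi=\pi_1\cap\pi_2$, so Theorem~\ref{t:main} contains the Yang--Buturlakin inclusion. The new part is the implication $(2)\Rightarrow(1)$. It applies even when there is no solvable Hall $\pi$-subgroup. For example, the results of Section~2 show that $PSL_5(421)$ has Hall subgroups for the sets $\{2,3,5\}$, $\{2,3,7\}$ and $\{5,7\}$, which cover all pairs in $\pi=\{2,3,5,7\}$, but has none for $\{2,5\}$.

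Among statements that treat all primes alike, Theorem~\ref{t:main} cannot be improved. Say that a family $\mathcal F$ of sets of primes \emph{separates $\{r,s\}$ from $t$} if one of its members contains $r$ and $s$ but not $t$.

\begin{theo}\label{t:optimal} Let $\pi$ be a set of primes and let $\mathcal F$ be a family of sets of primes.
\begin{itemize}
\item[$(1)$] The inclusion $\bigcap_{\rho\in\mathcal F}E_{f(\rho)}\subseteq E_{f(\pi)}$ holds for every permutation $f$ of the set of all primes if and only if $\mathcal F$ separates each two-element subset of $\pi$ from each prime outside $\pi$.
\item[$(2)$] The inclusion $\bigcap_{\rho\in\mathcal F}E_{f(\rho)}\subseteq E^s_{f(\pi)}$ holds for every such $f$ if and only if $\mathcal F$ separates each two-element subset of $\pi$ from each prime outside that subset.
\end{itemize}
\end{theo}

The theorem of \cite{YB} on $l$-element subsets is one instance of $(2)$. To go further, one has to single out particular primes. Our third result does this by extending the Arad--Ward theorem on $2$- and $3$-complements to an arbitrary set $\pi$.

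\begin{theo}\label{t:23} For every set $\pi$ of primes, $E^s_\pi=E_\pi\cap E_{\pi\setminus\{2\}}\cap E_{\pi\setminus\{3\}}$.
\end{theo}

The case $l=|\pi|-1$ of \cite{YB} requires a Hall $\pi\setminus\{r\}$-subgroup for every $r\in\pi$. A pair of primes misses at least one of any three given primes, so Theorems~\ref{t:main} and~\ref{t:23} show that three such subgroups are enough, however large $\pi$ is.

\begin{cor}\label{c:three} Let $r_1,r_2,r_3$ be distinct elements of $\pi$, and let $G\in E_{\pi\setminus\{r_i\}}$ for $i=1,2,3$. Then $G\in E_\pi$. If moreover $\pi\cap\{2,3\}\subseteq\{r_1,r_2,r_3\}$, then $G\in E_\pi^s$.
\end{cor}

Two primes are not enough: take $G=PSL_2(7)$, $\pi=\{2,5,7\}$, $r_1=2$ and $r_2=7$. In the second assertion neither $2$ nor $3$ can be left out, since $PSL_2(8)$ has an $r$-complement for all $r\neq2,7$, and $PSL_2(7)$ has one for all $r\neq3$.

Let $\Pi(G)$ be the set of all $\rho\subseteq\pi(G)$ with $G\in E_\rho$. Yang and Buturlakin showed that $\Pi(G)$ is a lattice, and remarked that its join appears hard to describe. Theorem~\ref{t:main} expresses all joins through joins of two atoms. For $r,s\in\pi(G)$, let $[r,s]$ be the set of primes that divide the order of every Hall subgroup of $G$ whose order is divisible by $r$ and $s$. The equivalence of $(1)$ and $(3)$ now reads as follows.

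\begin{cor}\label{c:join} A subset $\pi$ of $\pi(G)$ belongs to $\Pi(G)$ if and only if $[r,s]\subseteq\pi$ for all $r,s\in\pi$. Hence the join of $\pi_1$ and $\pi_2$ in $\Pi(G)$ is obtained from $\pi_1\cup\pi_2$ by adjoining the sets $[r,s]$, for primes $r,s$ already present, until nothing new appears.
\end{cor}

The proofs use the theorem of \cite{BK} and the classification of Hall subgroups of simple groups, so they depend on the classification of finite simple groups. From \cite{YB} we borrow the plan of passing to almost simple groups and comparing the prime sets of non-solvable Hall subgroups. Normalizers of tori appear throughout the work of D.O.~Revin and E.P.~Vdovin \cite{RV06,RV10}. Our main observation is that the Hall subgroups of even order lying in one particular such normalizer give a family of prime sets closed under unions. The few remaining Hall subgroups are handled by a character-theoretic argument.

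\section{Preliminaries}

For a positive integer $n$, we write $\pi(n)$ for the set of its prime divisors and $n_r$ for the largest power of the prime $r$ dividing it. We put $PSL_n^+(q)=PSL_n(q)$ and $PSL_n^-(q)=PSU_n(q)$. As usual, $C_\pi$ is the class of groups with exactly one conjugacy class of Hall $\pi$-subgroups. The class $E_\pi$ is closed under normal subgroups and quotients, and $C_\pi$ is closed under extensions \cite[Lemma~2.1]{RV10}.

\begin{lemma}\label{l:BK}\cite[Theorem 1]{BK} A finite group lies in $E_\pi^s$ if and only if it lies in $E_{\{r,s\}}$ for all $r,s\in\pi$.
\end{lemma}

\begin{lemma}\label{l:Frattini}\cite[Corollary 2]{RV14} Let $A$ be a normal subgroup of a finite group $G$. Then $G\in E_\pi$ if and only if $G/A\in E_\pi$ and $A$ has a $G$-invariant conjugacy class of Hall $\pi$-subgroups.
\end{lemma}

\begin{lemma}\label{l:reduction} For every finite group $G$ there are almost simple groups $G_1,\dots,G_k$ $(k\geqslant0)$, with socles $S_1,\dots,S_k$, that have the following property. For every set $\rho$ of primes, $G\in E_\rho$ if and only if $G_i\in E_{\rho\cap\pi(S_i)}$ for all $i$.
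\end{lemma}

\begin{proof} Fix a composition series refining a chief series of $G$. By \cite[Corollary 4.6]{VR11}, $G\in E_\rho$ if and only if the group of $G$-induced automorphisms of each factor lies in $E_\rho$. Abelian factors impose no condition, and we let the $G_i$ be the groups induced on the nonabelian factors $S_i$. Since $G_i/S_i$ is solvable, Lemma~\ref{l:Frattini} shows that the condition $G_i\in E_\rho$ depends only on $\rho\cap\pi(S_i)$.
\end{proof}

\begin{lemma}\label{l:alt}{\rm(\cite[Lemma 2.3]{RV10}, \cite[Theorem 8.2]{VR11})}
\begin{itemize}
\item[$(1)$] Let $m\geqslant5$ and $2\in\rho\in\Pi(\Alt_m)$. Then $\Alt_m\in C_\rho$, and $\rho$ is one of $\{2\}$, $\{2,3\}$, $\pi((m-1)!)$, $\pi(m!)$.
\item[$(2)$] If $S$ is a simple alternating or sporadic group and $\{2,t\}\in\Pi(S)$ with $t\geqslant5$, then $S=J_1$ and $t=7$. Moreover, $J_1\notin E_{\{5,7\}}$.
\end{itemize}
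\end{lemma}

The next lemma is a part of the classification in \cite[Appendix 1]{VR11}; see also \cite[Proposition~1]{YB}, where the non-solvable Hall subgroups are collected.

\begin{lemma}\label{l:ns} Let $H$ be a proper non-solvable Hall subgroup of a finite simple group $S$, and let $\rho=\pi(H)$. Then $2,3\in\rho$ and one of the following holds.
\begin{itemize}
\item[$(1)$] $S=\Alt_n$ with $n\geqslant7$ prime and $\rho=\pi((n-1)!)$; or $S$ is sporadic and $\rho$ is one of $\{2,3,5\}$, $\{2,3,5,7\}$, $\{2,3,5,7,11\}$.
\item[$(2)$] $S=PSL_n(q)$ and $H$ is the stabilizer of a flag. Up to order, the dimensions of the factors of the flag are $(1,n-1)$ with $n$ an odd prime, or $(3,4)$, or else $q$ is even and they are one of $(2,2)$, $(2,3)$, $(1,2,2)$, $(4,4)$, $(5,6)$.
\item[$(3)$] $S=P\Omega^\pm_{2n}(q)$ with $n\geqslant4$ and $q$ even, and $H$ is the stabilizer of a singular point.
\item[$(4)$] $S$ is a group of Lie type in characteristic $p\notin\rho$; in particular, $p\geqslant5$.
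\end{itemize}
For a given $S$, the sets $\rho$ arising in $(1)$--$(3)$ form a chain under inclusion.
\end{lemma}

The last assertion is clear in cases $(1)$ and $(3)$. In case $(2)$ it holds because $\rho=\pi(S)\setminus\pi(|S:H|)$ and, for fixed $n$ and $q$, the indices of the listed subgroups are linearly ordered by divisibility. Note that the Suzuki and Ree groups do not occur in Lemma~\ref{l:ns}.

\begin{lemma}\label{l:Borel} Let $S$ be a simple group of Lie type in characteristic $p$, other than a Suzuki or Ree group, and let $B$ be a Borel subgroup of $S$.
\begin{itemize}
\item[$(1)$] A Hall subgroup of order divisible by $p$ is parabolic or lies in a conjugate of $B$.
\item[$(2)$] If $\{p,t\}\in\Pi(S)$ and $\{p,t\}\neq\{2,3\}$, then $t$ does not divide $|S:B|$.
\item[$(3)$] If $p\geqslant5$, then $S\notin E_{\{2,p\}}$.
\end{itemize}
\end{lemma}

\begin{proof} Item $(1)$ is \cite[Theorem 8.3]{VR11}. A parabolic subgroup properly containing $B$ has a section $PSL_2(p^a)$ or $PSU_3(p^a)$, so its order is divisible by $6$. This gives $(2)$. The index of $B$ in a parabolic subgroup of rank one has the form $p^b+1$. Hence $|S:B|$ is even for odd $p$, and $(3)$ follows from~$(2)$.
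\end{proof}

\begin{lemma}\label{l:Ito}{\rm(N.~It\^o, see \cite[Theorem 14.6]{Isaacs})} Let $t$ be a prime. A finite solvable group with a faithful complex character of degree less than $t-1$ has a normal Sylow $t$-subgroup.
\end{lemma}

For the rest of this section, $S$ is a simple group of Lie type over a field of order $q$ and characteristic $p\geqslant5$. We regard $PSL_2(q)$ as $PSp_2(q)$. Choose $\varepsilon=\pm1$ with $q\equiv\varepsilon\pmod4$. Put $e=1$ if $\varepsilon=1$, and $e=2$ otherwise.

Write $S=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simple simply connected algebraic group and $F$ is a Frobenius map. Let $\mathbf D$ be a Sylow $\Phi_e$-torus of $\mathbf G$ (see \cite{BM} or \cite[Chapter 25]{MT}); its centralizer is a maximal torus. Denote by $T$ and $N$ the images in $S$ of the centralizer and the normalizer of $\mathbf D$ in $\mathbf G^F$, and set
$$W=N/T,\qquad \theta=\pi(S)\setminus\pi(|S:N|).$$
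For example, if $S=PSL_n^\varepsilon(q)$, then $N$ is the monomial subgroup. The Sylow $\Phi_e$-tori are conjugate under $\mathbf G^F$, and every automorphism of $S$ is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$. Hence the $S$-conjugacy class of $N$ is invariant under $\Aut(S)$.

The group $T$ is abelian, and $W$ is the Weyl group of the following type:
\begin{itemize}
\item $A_{n-1}$ for $PSL_n^\varepsilon(q)$, and $B_{\lfloor n/2\rfloor}$ for $PSL_n^{-\varepsilon}(q)$;
\item $B_n$ for $PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$;
\item $D_n$ or $B_{n-1}$ for $P\Omega_{2n}^\eta(q)$, according as $\eta=\varepsilon^n$ or $\eta=-\varepsilon^n$;
\item $G_2$ for $G_2(q)$ and ${}^3D_4(q)$, and $F_4$ for $F_4(q)$ and $E_6^{-\varepsilon}(q)$;
\item $E_6$, $E_7$, $E_8$ for $E_6^\varepsilon(q)$, $E_7(q)$, $E_8(q)$, respectively.
\end{itemize}

\begin{lemma}\label{l:Sylow} We have $\pi(q-\varepsilon)\subseteq\theta$. If $t\geqslant5$ is a prime dividing $q-\varepsilon$, then the normalizer in $S$ of a Sylow $t$-subgroup lies in a conjugate of $N$.
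\end{lemma}

\begin{proof} The first assertion is standard. It follows from the order formulas and the identity $(q^i-\varepsilon^i)_r=(q-\varepsilon)_r\,i_r$, valid for all $r\in\pi(q-\varepsilon)$. The second is a case of \cite[Theorem 5.14]{Malle}, since $e$ is the order of $q$ modulo~$t$.
\end{proof}

\begin{lemma}\label{l:W} The members of $\Pi(W)$ containing $2$ form a chain. If $2\in\rho$ and $W\in E_\rho$, then $W\in C_\rho$, and either $\rho\cap\pi(W)\subseteq\{2,3\}$ or $\{2,3,5\}\subseteq\rho$.
\end{lemma}

\begin{proof} This is clear if $W$ is a $\{2,3\}$-group. Otherwise $W$ has exactly one nonabelian composition factor $A$, which is one of $\Alt_m$, $PSU_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, and $\pi(W)=\pi(A)$. By the closure properties of $E_\rho$ and $C_\rho$, it suffices to prove the lemma with $A$ in place of $W$. For $\Alt_m$ use Lemma~\ref{l:alt}(1).

In the other three groups the maximal parabolic subgroups have indices $27,45$; $63,135,315$; and $135,1575$, respectively \cite{Atlas}. All these numbers are divisible by $3$. By Lemma~\ref{l:Borel}(1), a proper Hall subgroup of even order therefore has order prime to $3$. So it is not a parabolic subgroup larger than a Borel subgroup, and it must lie in a Borel subgroup. The latter is a $\{2,3\}$-group. Thus the only Hall subgroups of even order are $A$ and its Sylow $2$-subgroups.
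\end{proof}

Call a set $\rho\subseteq\pi(S)$ \emph{toral} if $2\in\rho$ and $N$ contains a Hall $\rho$-subgroup of $S$. As $T$ is abelian,
\begin{equation}\label{e:toral}
\rho\text{ is toral}\quad\Longleftrightarrow\quad 2\in\rho\subseteq\theta\ \text{ and }\ W\in E_\rho.
\end{equation}

\begin{lemma}\label{l:toral} The union of a nonempty family of toral sets is toral. If $\rho$ is toral and $S\leqslant G\leqslant\Aut(S)$, then $G\in E_\rho$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:W}, the intersections of toral sets with $\pi(W)$ form a chain. So the first assertion follows from \eqref{e:toral}. If $\rho$ is toral, then $W\in C_\rho$ and hence $N\in C_\rho$. Thus the Hall $\rho$-subgroups of $S$ lying in conjugates of $N$ form a single conjugacy class of $S$. This class is invariant under $\Aut(S)$, and Lemma~\ref{l:Frattini} applies.
\end{proof}

Call $\rho$ \emph{special} if the pair $(S,\rho)$ appears in Table~\ref{tab}. A group $S$ has at most one special set. In the last three rows $W$ is a $\{2,3\}$-group, so $W\in E_\rho$ for every special $\rho$.

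\begin{table}[ht]
\caption{Special sets}\label{tab}
\begin{tabular}{|c|c|c|}\hline
$S$&Condition&$\rho$\\ \hline
$PSp_{2n}(q)$, $n\geqslant1$&$\Sym_n\in E_\rho$&$\{2,3,5\}$\\ \hline
$PSL_4^\varepsilon(q)$&&$\{2,3,5\}$\\ \hline
$G_2(q)$&&$\{2,3,7\}$\\ \hline
$\Omega_7(q)$, $P\Omega_8^+(q)$, $\Omega_9(q)$&&$\{2,3,5,7\}$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{p:types} Let $\rho\in\Pi(S)$ with $2\in\rho$, $p\notin\rho$ and $|\rho|\geqslant2$. Then $\rho$ is toral, or special, or equal to $\{2,3\}$.
\end{prop}

\begin{proof} Suppose first that $3\notin\rho$. By \cite[Theorem 5.2]{RV06} (see also \cite[Theorem 8.9]{VR11}), $\rho\subseteq\pi(q-\varepsilon)$ and a Hall $\rho$-subgroup has a normal $2$-complement. The exception for Ree groups in that theorem does not arise, as $p\geqslant5$. In particular the Hall subgroup is solvable, and for each odd $t\in\rho$ it contains a Hall $\{2,t\}$-subgroup of $S$ with a normal Sylow $t$-subgroup. So $\{2,t\}$ is toral by Lemma~\ref{l:Sylow}, and $\rho$ is toral by Lemma~\ref{l:toral}.

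Now let $3\in\rho$, and suppose that $\rho$ is neither special nor equal to $\{2,3\}$. By \eqref{e:toral} and Lemma~\ref{l:Sylow}, the set $\rho$ is toral provided that
\begin{equation}\label{e:generic}
\rho\subseteq\pi(q-\varepsilon)\quad\text{and}\quad W\in E_\rho.
\end{equation}
We go through the necessary conditions for $S\in E_\rho$ obtained in \cite{RV10}.

Let $S=PSp_{2n}(q)$. By \cite[Lemmas 3.1 and 4.4]{RV10}, $\Sym_n\in E_\rho$, and $\rho$ is $\{2,3\}$, $\{2,3,5\}$ or a subset of $\pi(q-\varepsilon)$. So \eqref{e:generic} holds.

Let $S=PSL_n^\eta(q)$ with $n\geqslant3$. Under our assumptions, \cite[Lemma 4.3]{RV10} leaves two possibilities. In the first, $\eta=\varepsilon$ and a Hall $\rho$-subgroup lies in the monomial subgroup $N$, so $\rho$ is toral by definition. In the second, $3$ divides $q+\eta$, $\rho\subseteq\pi(q^2-1)$, and both $\Sym_{\lfloor n/2\rfloor}$ and $GL_2^\eta(q)$ lie in $E_\rho$. Since $\rho\ne\{2,3\}$, the condition on $GL_2^\eta(q)$ gives $\rho\subseteq\pi(q-\varepsilon)$ by \cite[Lemma 3.2]{RV10}. Then $\eta=-\varepsilon$ because $3\in\rho$, and \eqref{e:generic} holds.

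Let $S$ be orthogonal of dimension at least $7$. Then $W$ is an extension of a $2$-group by $\Sym_m$, where $m$ is the rank of $W$. By \cite[Lemma 6.7]{RV10}, $\rho\subseteq\pi(q-\varepsilon)$ and $\Sym_m\in E_\rho$. This gives \eqref{e:generic}.

Finally, let $S$ be exceptional. By \cite[Lemmas 7.1--7.6]{RV10}, $\rho\subseteq\pi(q-\varepsilon)$. In addition, $5\in\rho$ for $E_6^\varepsilon(q)$, and $5,7\in\rho$ for $E_7(q)$ and $E_8(q)$. Thus $W$ is a $\rho$-group, and again \eqref{e:generic} holds.
\end{proof}

\begin{prop}\label{p:odd} Let $S$ be one of the groups in Table~\ref{tab}, and let $t\in\theta\setminus\pi(W)$ with $t\geqslant5$. If $r\in\pi(S)\setminus\{2,p\}$ and $S\in E_{\{r,t\}}$, then $r\in\theta$.
\end{prop}

\begin{proof} The prime $t$ divides $|T|$. For the groups in the table, $|T|$ divides a power of $q-\varepsilon$, so $t$ divides $q-\varepsilon$. Let $K$ be a Hall $\{r,t\}$-subgroup of $S$. It is solvable, and its order is odd and prime to $p$.

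The group $S$ is the quotient by a central $2$-subgroup of one of the matrix groups $Sp_{2n}(q)$, $SL_4^\varepsilon(q)$, $G_2(q)<\Omega_7(q)$, $\Omega_7(q)$, $\Omega_8^+(q)$, $\Omega_9(q)$. By the Schur--Zassenhaus theorem, $K$ embeds in this matrix group. The Brauer character of the natural module restricts to a faithful ordinary character $\chi$ of $K$.

Let $\psi$ be a nontrivial irreducible constituent of $\chi$. We claim that $\psi(1)<t$. For $SL_4^\varepsilon(q)$ this is clear. In the other cases the module is self-dual, so $\chi$ is real. Since $|K|$ is odd, $\overline\psi\neq\psi$, and hence $\psi(1)\leqslant\chi(1)/2$. In the symplectic case $\chi(1)/2=n<t$, because $t$ does not divide $|W|=2^nn!$. In the remaining cases $\chi(1)/2\leqslant9/2<t$. This proves the claim.

As $\psi(1)$ is odd, we even have $\psi(1)<t-1$. By Lemma~\ref{l:Ito}, each quotient $K/\ker\psi$ has a normal Sylow $t$-subgroup. The group $K$ embeds in the direct product of these quotients, so it too has a normal Sylow $t$-subgroup. By Lemma~\ref{l:Sylow}, $K$ lies in a conjugate of $N$, and therefore $r\in\theta$.
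\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We use the following terms when $G$ is almost simple with socle $S$. A \emph{Hall set} is a subset $\rho$ of $\pi(S)$ with $G\in E_\rho$; every Hall set belongs to $\Pi(S)$. A Hall set $\rho$ is \emph{solvable} if $G\in E_\rho^s$, and \emph{non-solvable} otherwise. By Hall's theorem, all subsets of a solvable Hall set are Hall sets. If $\rho$ is non-solvable, then a Hall $\rho$-subgroup of $G$ meets $S$ in a non-solvable Hall $\rho$-subgroup of $S$, since $G/S$ is solvable. So Lemma~\ref{l:ns} applies to every non-solvable Hall set $\rho\neq\pi(S)$. In particular, such a set contains $2$, $3$ and at least one more prime.

The implication $(1)\Rightarrow(3)$ is trivial.

\medskip

\textbf{The implication $(2)\Rightarrow(1)$.} By Lemma~\ref{l:reduction}, we may assume that $G$ is almost simple with socle $S$ and that $\pi\subseteq\pi(S)$. Suppose that $G\notin E_\pi$, and let $\Omega$ be the family of Hall sets contained in $\pi$. All members of $\Omega$ are proper subsets of $\pi$, and any two primes of $\pi$ lie in a common member. If all members were solvable, Lemma~\ref{l:BK} would give $G\in E_\pi$. So $\Omega$ has a non-solvable member. Hence $2,3\in\pi$, and $S$ occurs in Lemma~\ref{l:ns}.

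\textbf{1.} Let $S$ be alternating or sporadic. By Lemma~\ref{l:ns}, there is a greatest non-solvable member $\sigma$ of $\Omega$, and $\{2,3,5\}\subseteq\sigma$. Take $t\in\pi\setminus\sigma$. Every member of $\Omega$ containing $t$ is solvable. Hence both $\{2,t\}$ and $\{5,t\}$ are Hall sets, contrary to Lemma~\ref{l:alt}(2).

\textbf{2.} Let $S$ be of Lie type in characteristic $p\in\pi$. Some non-solvable member of $\Omega$ contains $p$. Indeed, if $p\leqslant3$, then all of them do. If $p\geqslant5$, then a member containing $2$ and $p$ is non-solvable by Lemma~\ref{l:Borel}(3).

By Lemma~\ref{l:ns}, among the non-solvable members containing $p$ there is a greatest one, say $\sigma$. It is the prime set of a parabolic subgroup, so it contains $\pi(B)$ for a Borel subgroup $B$. Take $t\in\pi\setminus\sigma$; then $t\geqslant5$. A member of $\Omega$ containing $p$ and $t$ must be solvable, so $\{p,t\}$ is a Hall set. Lemma~\ref{l:Borel}(2) now gives $t\in\pi(B)\subseteq\sigma$, a contradiction.

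\textbf{3.} Let $S$ be of Lie type in characteristic $p\notin\pi$, so that $p\geqslant5$. By Lemma~\ref{l:toral}, $\pi$ is not a union of toral sets. On the other hand, $\pi$ is the union of the members of $\Omega$ that properly contain $\{2\}$. So some of these members are not toral. By Proposition~\ref{p:types}, the non-toral ones have a greatest element $\sigma$, which is either $\{2,3\}$ or special. The choice of $\sigma$ implies that
\begin{equation}\label{e:outside}
\text{every member of $\Omega$ containing $2$ and a prime outside $\sigma$ is toral.}
\end{equation}
In particular, each prime in $\pi\setminus\sigma$ lies in a toral member of $\Omega$. Fix $t\in\pi\setminus\sigma$ and a toral $\tau\in\Omega$ containing $t$. Then $t\geqslant5$ and $2,t\in\tau\subseteq\theta$.

Suppose that $\sigma=\{2,3\}$. The toral members of $\Omega$ cover $\pi\setminus\{3\}$, so none of them contains $3$. Thus $3\notin\tau$, so $\tau$ is solvable and $\{2,t\}$ is a Hall set. By \eqref{e:outside}, a member of $\Omega$ containing $3$ and $t$ cannot contain $2$. Hence it is solvable, and $\{3,t\}$ is a Hall set. Since $\{2,3\}$ is also a Hall set, Lemma~\ref{l:BK} gives $\{2,3,t\}\in\Omega$. This set contains $3$ and is toral by \eqref{e:outside}, a contradiction.

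Suppose that $\sigma$ is special. Then $W\in E_\sigma$. Since $\sigma$ is not toral, \eqref{e:toral} yields a prime $r\in\sigma\setminus\theta$, and $r\ne2,p$. A member of $\Omega$ containing $r$ and $t$ is not toral, so by \eqref{e:outside} it does not contain $2$. Hence it is solvable, and $S\in E_{\{r,t\}}$. As $r\notin\theta$, Proposition~\ref{p:odd} shows that $t$ divides $|W|$. This can happen only in the first row of Table~\ref{tab}, so $\sigma=\{2,3,5\}$. But $W\in E_\tau$ and $t\in\tau\cap\pi(W)$, so Lemma~\ref{l:W} gives $\sigma\subseteq\tau\subseteq\theta$. This contradicts the choice of $r$, and $(2)\Rightarrow(1)$ is proved.

\medskip

\textbf{The implication $(3)\Rightarrow(2)$.} Let $r,s\in\pi$. If they are not two distinct divisors of $|G|$, take $\rho=\{r,s\}$. Otherwise, for each $t\in\pi(G)\setminus\pi$ choose a Hall subgroup $H_t$ as in $(3)$, and let $\rho$ be the intersection of $\pi(G)$ with all the sets $\pi(H_t)$. Then $r,s\in\rho\subseteq\pi$, and $G\in E_\rho$ by the inclusion $E_{\pi_1}\cap E_{\pi_2}\subseteq E_{\pi_1\cap\pi_2}$ of \cite{YB}. Toral sets give a short proof of that inclusion, which we record for completeness.

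By Lemma~\ref{l:reduction}, we may assume that $G$ is almost simple and that $\pi_1,\pi_2$ are Hall sets. We may also assume that they are non-solvable and that neither contains the other. By Lemma~\ref{l:ns}, $S$ is of Lie type in characteristic $p\geqslant5$ and, say, $p\notin\pi_2$. We claim that, up to renumbering, $\pi_2$ is toral and $W\in E_{\pi_1}$.

If $p\notin\pi_1$, the claim follows from Proposition~\ref{p:types}, since at most one of the two sets is special. If $p\in\pi_1$, then $S=PSL_n(q)$ with $n$ an odd prime, so $\pi_2$ is toral. The flag in Lemma~\ref{l:ns}(2) has a factor of dimension $n-1$, or else $n=7$ and it has a factor of dimension $4$. By Fermat's little theorem, $\pi_1$ contains all primes less than $n$. So either $W$ is a $\pi_1$-group, or $W=\Sym_n$ and $\Sym_{n-1}$ is a Hall $\pi_1$-subgroup of $W$. This proves the claim.

Now $W\in E_{\pi_1\cap\pi_2}$ by Lemma~\ref{l:W}, and $2\in\pi_1\cap\pi_2\subseteq\theta$. So $\pi_1\cap\pi_2$ is toral, and $G\in E_{\pi_1\cap\pi_2}$ by Lemma~\ref{l:toral}. This completes the proof of Theorem~\ref{t:main}.

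\section{Proof of Theorem~\ref{t:optimal}}

The separation conditions are preserved by permutations of the primes, so in proving their sufficiency we may take $f$ to be the identity. Let $G\in E_\rho$ for all $\rho\in\mathcal F$. The condition in $(1)$ implies Theorem~\ref{t:main}(3), so $G\in E_\pi$. In the same way, the condition in $(2)$ gives $G\in E_{\{r,s\}}$ for all $r,s\in\pi$, and then $G\in E_\pi^s$ by Lemma~\ref{l:BK}.

Conversely, let $r,s,t$ be distinct primes such that $r,s\in\pi$ and $\mathcal F$ does not separate $\{r,s\}$ from $t$. Choose $f$ with $f(r)=2$, $f(s)=7$ and $f(t)=3$. The group $L=PSL_2(7)$ has subgroups of orders $24$ and $21$, but none of order $56$. So $L\notin E_\sigma$ exactly when $\sigma\cap\{2,3,7\}=\{2,7\}$. It follows that $L\in E_{f(\rho)}$ for all $\rho\in\mathcal F$. However, $L\notin E^s_{f(\pi)}$ because $2,7\in f(\pi)$, and if $t\notin\pi$, then even $L\notin E_{f(\pi)}$. Thus both conditions are necessary.

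\section{Proof of Theorem~\ref{t:23}}

One inclusion follows from Hall's theorem. For the other, let $G\in E_\pi\cap E_{\pi\setminus\{2\}}\cap E_{\pi\setminus\{3\}}$. By Lemma~\ref{l:BK}, we must show that $G\in E_{\{r,s\}}$ for all $r,s\in\pi$. By Lemma~\ref{l:reduction}, we may therefore assume that $G$ is almost simple with socle $S$ and that $\pi\subseteq\pi(S)$. A group with a $2$-complement and a $3$-complement is solvable \cite{AW}, so $\pi\neq\pi(S)$.

Suppose that the Hall set $\pi$ is non-solvable. By Lemma~\ref{l:ns}, it properly contains $\{2,3\}$, while the Hall sets $\pi\setminus\{2\}$ and $\pi\setminus\{3\}$ are solvable. Hence every two-element subset of $\pi$ other than $\{2,3\}$ is a Hall set. By Lemma~\ref{l:BK}, $\{2,3\}$ is not a Hall set.

\textbf{1.} Let $S$ be alternating or sporadic. Then $5\in\pi$, so $\{2,5\}$ is a Hall set. This contradicts Lemma~\ref{l:alt}(2).

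\textbf{2.} Let $S$ be of Lie type in characteristic $p\in\pi$. By Lemma~\ref{l:Borel}(3), $p\leqslant3$; write $\{2,3\}=\{p,u\}$. Let $P$ be a non-solvable Hall $\pi$-subgroup of $S$. It is one of the parabolic subgroups in Lemma~\ref{l:ns}(2),(3); let $B$ be a Borel subgroup contained in it. By Lemma~\ref{l:Borel}(2), no prime $t\geqslant5$ divides $|P:B|$. So $|P:B|$ is a power of $u$.

In the orthogonal case $q$ is even, and $|P:B|$ is divisible by the coprime numbers $q+1$ and $q^2+1$. In the linear case, a factor of the flag of dimension at least $3$ makes $|P:B|$ divisible by the coprime numbers $q+1$ and $q^2+q+1$. Both situations are impossible. Hence $S=PSL_n(q)$ and all factors have dimension at most $2$, so $3\leqslant n\leqslant5$. Moreover, $q+1$ is a power of $u$, and $q\geqslant4$ because $P$ is non-solvable. The only consecutive powers of $2$ and $3$ in this range are $8$ and $9$. Thus $S=SL_n(8)$ and $7\in\pi$.

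It follows that $S$ has a Hall $\{3,7\}$-subgroup $K$. The natural module gives a faithful ordinary character of $K$ of degree $n\leqslant5$, so $K$ has a normal Sylow $7$-subgroup by Lemma~\ref{l:Ito}. The diagonal subgroup is a Sylow $7$-subgroup of $S$, and its normalizer is the monomial subgroup of order $7^{n-1}n!$. This order is not divisible by $9$, whereas $|K|$ is. We have a contradiction.

\textbf{3.} Let $S$ be of Lie type in characteristic $p\notin\pi$. For each $t\in\pi\setminus\{2,3\}$, the set $\{2,t\}$ is toral by Proposition~\ref{p:types}. So $t\in\theta$, and $t\notin\pi(W)$ by Lemma~\ref{l:W}. The set $\pi$ is toral or special, and in both cases $W\in E_\pi$. Since $\pi\cap\pi(W)\subseteq\{2,3\}$, this means that $W\in E_{\{2,3\}}$.

We also have $3\in\theta$. This is clear if $\pi$ is toral. If $\pi$ is special, it follows from Proposition~\ref{p:odd} with $r=3$ and any $t\in\pi\setminus\{2,3\}$. By \eqref{e:toral}, the set $\{2,3\}$ is toral, so it is a Hall set by Lemma~\ref{l:toral}. This last contradiction proves Theorem~\ref{t:23}.

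\end{document}
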